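\documentclass[12pt,reqno]{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{fullpage}

\newcommand{\A}{{\mathcal A}}
\newcommand{\dm}{/\!/}
\newcommand{\Cx}{\mathbb C}
\newcommand{\epz}{\varepsilon}
\newcommand{\phz}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{cond}[thm]{Condition}

\begin{document}

\begin{center}
\vskip 1cm{\LARGE\bf Realizing Table Algebras of Bounded Valency\\[4pt] as Association Schemes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
The structure constants and the multiplicities of an association scheme are integers.  We show that when
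valencies are bounded, these necessary conditions for existence are sufficient, up to a kernel of bounded size.
More precisely, a table algebra with integer structure constants, rational multiplicities and valencies at
most $k$ has a normal closed subset, of order bounded in terms of $k$, whose quotient is the double coset algebra
of a finite group.  Consequently, all but finitely many primitive parameter sets of bounded average valency which
satisfy the integrality conditions belong to an association scheme.  This scheme is unique and comes from
a primitive permutation group.  No commutativity is assumed, and the hypothesis on multiplicities cannot be dropped.
\end{abstract}

\section{Introduction}

A finite group can be rebuilt from its group algebra together with the distinguished basis of that algebra.  In the
theory of association schemes, which Zieschang \cite{PHZ} develops as an extension of group theory, the
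corresponding object is the adjacency algebra.  French \cite{F1} showed that passing to the adjacency algebra is
a functor on a suitable category of schemes, in which the kernels are the normal closed subsets.
One would like to go in the other direction as well.  Given an algebra with a basis having the formal properties
of adjacency matrices, that is, a table algebra, when does it come from a scheme, and when does it come from a group?

The classical test for existence consists of the integrality conditions: the structure constants and the
multiplicities of the characters must be integers.  In general the test is far from decisive.
The parameters of an affine plane pass it for every order, and many other parameter sets pass it without
belonging to any known scheme \cite{BCN,HM}.  Even a hypergroup which is an extension of one group by another
need not come from a scheme \cite{F2}.  For small valencies, two kinds of results are available.
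Certain classes of integral table algebras generated by an element of valency at most five have been analyzed
one valency at a time \cite{Tri,AM}.  On the other hand, several authors \cite{MP,CP,HKP,Pon} have given conditions under which
a scheme that is large compared with its valencies comes from a group or is determined by its structure constants.
These latter results begin with a scheme, so they say nothing about existence.

In this paper, we prove an existence theorem which covers every bound $k$ on the valencies.  If a table algebra $S$ has
integer structure constants, rational multiplicities and valencies at most $k$, then $S$ has a normal closed subset $F$,
of order bounded in terms of $k$, such that $S\dm F$ is the table algebra of the scheme of a finite group $G$ acting on the
cosets of a subgroup of order at most $k$ (Theorem \ref{thm:main}).  In particular, among primitive
table algebras of bounded valency, the integrality conditions decide existence with only finitely many exceptions.
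The hypotheses involve no set of points and no group; both have to be constructed.

After recalling the necessary definitions in Section \ref{sec:background}, we attach to each $a\in S$, in Section
\ref{sec:frequency}, a number which we call its frequency.  It measures how often $a$ occurs in the products $gg^*$.
We show that there is always a wide gap between the frequencies of a bounded set of elements and
all the remaining frequencies.  In Section \ref{sec:rational}, we combine this gap with Dirichlet's approximation theorem and
the action of the Galois group on characters, and conclude that the elements of large frequency lie in a normal closed subset of
bounded order.  This is the only place where the multiplicities are used.

In Section \ref{sec:points}, we suppose that all nonidentity elements have small frequency, and we build a set of points
and a group acting on it, using only the complex product (Theorem \ref{thm:hypergroup}).  In Section \ref{sec:constants}, we
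check that the resulting scheme has the prescribed structure constants.  Finally, in Section \ref{sec:main}, we
assemble these results, extend the primitive case to bounded average valency, describe the commutative primitive case
explicitly, and show by examples that neither the rationality hypothesis nor the kernel $F$ can be omitted.

\section{Background on schemes and table algebras}\label{sec:background}

We refer to \cite{PHZ} for schemes and to \cite{AFM} for the facts about table algebras collected here.

\begin{defn}\label{def:table}
A {\it table algebra} is a finite set $S$, with an element $1$, an involution $s\mapsto s^*$, and nonnegative real
{\it structure constants} $a_{pq}^r$, subject to the following axioms.
\begin{enumerate}
\item The rule $\sigma_p\sigma_q=\sum_r a_{pq}^r\sigma_r$ makes the complex vector space $\A(S)$ with basis
$\{\sigma_s\}_{s\in S}$ an associative algebra with identity $\sigma_1$.
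\item The conjugate-linear map given by $\sigma_s^*=\sigma_{s^*}$ reverses products.
\item We have $a_{pq}^1=0$ for $q\neq p^*$, and the {\it valency} $n_s:=a_{ss^*}^1$ satisfies $n_s=n_{s^*}>0$.
\item The linear map $\sigma_s\mapsto n_s$ is an algebra homomorphism.
\end{enumerate}
For $P\subseteq S$, we let $n_P=\sum_{p\in P}n_p$ and $\sigma_P=\sum_{p\in P}\sigma_p$.  The {\it order} of $S$ is $n=n_S$.
\end{defn}

These are often called standard table algebras; they need not be commutative.

\begin{example}\label{ex:scheme}
An {\it association scheme} on a finite set $X$ is a partition $S$ of $X\times X$, containing the diagonal and closed under
transposition, such that for $(x,z)\in r$ the number $a_{pq}^r$ of points $y$ with $(x,y)\in p$ and $(y,z)\in q$ depends only on
$p,q,r$.  A scheme is a table algebra of order $|X|$, and $\A(S)$ is its adjacency algebra.  A table algebra is {\it realized} by a scheme if
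there is a bijection between the two which preserves structure constants.  If $K$ is a subgroup of a finite group $G$,
then the orbits of $G$ on $G/K\times G/K$ form a scheme, which we denote $G\dm K$.
\end{example}

Let $\tau(x)$ denote the coefficient of $\sigma_1$ in $x\in\A(S)$.  Then $\tau(xy)=\tau(yx)$ and
$n_ra_{pq}^r=\tau(\sigma_p\sigma_q\sigma_{r^*})$.  From this and the last axiom, we obtain
\begin{equation}\label{eqn:sums}
\sum_r a_{pq}^rn_r=n_pn_q,\qquad \sum_q a_{pq}^r=n_p,\qquad \sum_p a_{pq}^r=n_q.
\end{equation}
In particular, $n_s\geq 1$.  We give $\A(S)$ the inner product $\tau(xy^*)$, so that
$\|\sum x_s\sigma_s\|^2=\sum|x_s|^2n_s$.  By \eqref{eqn:sums} and the Cauchy--Schwarz inequality, left multiplication by
$\sigma_s$ has operator norm at most $n_s$.  The algebra $\A(S)$ is semisimple.  For an irreducible character $\chi$, we write
$e_\chi$ for the corresponding central idempotent.

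\begin{defn}\label{def:feasible}
The {\it multiplicities} of $S$ are the positive real numbers $m_\chi$ determined by $n\tau=\sum_\chi m_\chi\chi$.
We say $S$ is {\it feasible} if its structure constants are integers and its multiplicities are rational.
\end{defn}

A scheme is feasible, since $n\tau$ is then the character of the module $\Cx^X$.  We impose none of the other usual
feasibility conditions, and we do not even ask that the multiplicities be integers.

\begin{defn}\label{def:hypergroup}
A {\it hypergroup} is a set $H$ with an element $1$, an involution $*$, and an associative product assigning to $p,q\in H$ a
nonempty subset $pq\subseteq H$, such that $1p=\{p\}=p1$ and the statements $r\in pq$, $p\in rq^*$ and $q\in p^*r$ are equivalent.
\end{defn}

Products are extended to subsets by taking unions, and $(PQ)^*=Q^*P^*$.  A table algebra is a hypergroup under the
{\it complex product} $pq=\{r:a_{pq}^r>0\}$.

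\begin{defn}\label{def:closed}
A subset $F$ of a table algebra $S$ is {\it closed} if $1\in F=F^*=FF$.  It is {\it normal} if, in addition, $sF=Fs$ for all $s\in S$.
We say $S$ is {\it primitive} if it has no closed subsets other than $\{1\}$ and $S$, and {\it simple} if it has no
normal closed subsets other than these.
\end{defn}

Suppose $F$ is a normal closed subset.  The cosets $sF$ partition $S$, and $\sigma_s\sigma_F=\sigma_F\sigma_s=\mu_s\sigma_{sF}$
for some $\mu_s\geq 1$.  The element $e=\sigma_F/n_F$ is a central idempotent, and the elements $\sigma_{s^F}:=\sigma_{sF}/n_F$ form the basis
of a table algebra $S\dm F$ with $\A(S\dm F)=e\A(S)$.  This is the {\it quotient} of $S$ by $F$.  It satisfies
\begin{equation}\label{eqn:quotient}
p^Fq^F=\{r^F:r\in pq\},\qquad n_{s^F}=n_{sF}/n_F\leq n_s.
\end{equation}
Since the structure constants of a quotient involve division by $n_F$, we need to allow denominators.

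\begin{defn}\label{def:type}
Suppose $k\geq 2$ and $D\geq 1$ are integers.  A table algebra has {\it type} $(k,D)$ if its multiplicities are rational and, for all
$p,q,r$, we have $n_p\leq k$, $|pq|\leq k$ and $Da_{pq}^r\in\mathbb Z$.
\end{defn}

\begin{lem}\label{lem:type}
A feasible table algebra with valencies at most $k$ has type $(k,1)$.  If $S$ has type $(k,D)$ and $F$ is a normal closed
subset, then $S\dm F$ has type $(k,Dn_F)$.
\end{lem}

\begin{proof}
If the structure constants are integers, then $a_{rq^*}^p\geq 1$ for each $r\in pq$, so $|pq|\leq n_q$ by \eqref{eqn:sums}.
For the second claim, $Dn_F$ is an integer, and each structure constant of $S\dm F$ is a sum of structure constants of $S$ divided by $n_F$.
The two bounds follow from \eqref{eqn:quotient}.  Finally, $S\dm F$ has order $n/n_F$, and the coefficient of $e$ in $x\in e\A(S)$ is
$n_F\tau(x)$.  Thus, the multiplicities of $S\dm F$ are among those of $S$.
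\end{proof}

\section{Frequencies}\label{sec:frequency}

In this section, $S$ is a table algebra of type $(k,D)$, and $0<\epz\leq 1$.  We define the frequency of an element, compare
frequencies with the coefficients of a central element of $\A(S)$, and then find a gap in the list of
frequencies; see Proposition \ref{prop:gap}.

\begin{defn}\label{def:frequency}
Let $\nu$ be the probability measure on $S$ given by $\nu(g)=n_g/n$.  The {\it frequency} of $a\in S$ is
\[f(a)=\nu(\{g\in S:a\in gg^*\}).\]
We let $A(\epz)=\{a\in S:f(a)\geq\epz\}$.
\end{defn}

We have $f(1)=1$, and
\begin{equation}\label{eqn:total}
\Psi(S):=\sum_a f(a)=\sum_g\nu(g)\,|gg^*|\leq k.
\end{equation}
Thus, $1\in A(\epz)$ and $|A(\epz)|\leq k/\epz$.

\begin{lem}\label{lem:casimir}
Let $\phz=\frac1n\sum_g\sigma_g\sigma_{g^*}/n_g$, and write $\phz=\sum_a\phz_a\sigma_a$.  Then
\[\phz=\sum_\chi\frac{\chi(1)}{m_\chi}e_\chi,\qquad \phz_{a^*}=\phz_a,\qquad \frac{f(a)}{Dk^2}\leq\phz_a\leq f(a).\]
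\end{lem}

\begin{proof}
The first formula is known \cite{AFM}.  To check it, note that $n\tau(x\phz)$ is the trace of left multiplication by $x$ on $\A(S)$,
which is $\sum_\chi\chi(1)\chi(x)$.  The right side of the formula has the same property, and $\tau$ is nondegenerate.
The second formula holds since $\phz^*=\phz$.  For the third, the contribution of $g$ to $\phz_a$ is $a_{gg^*}^a/(nn_g)$.  This vanishes
unless $a\in gg^*$, in which case $1/D\leq a_{gg^*}^a\leq n_g$, so that it lies between $\nu(g)/(Dk^2)$ and $\nu(g)$.
\end{proof}

\begin{lem}\label{lem:conjugate}
Let $\kappa=D^2k^3$.  Then $gA(\epz)\subseteq A(\epz/\kappa)g$ for every $g\in S$.
\end{lem}

\begin{proof}
Suppose $h\in ga$ with $f(a)\geq\epz$.  The coefficient of $\sigma_h$ in $\sigma_g\phz$ is at least $\phz_a/D$.  Since $\phz$ is central,
this coefficient equals $\sum_x\phz_xa_{xg}^h$.  By \eqref{eqn:sums}, $\sum_xa_{xg}^h\leq k$, so there is an $x$ with $h\in xg$ and
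$\phz_x\geq\phz_a/(Dk)$.  By Lemma \ref{lem:casimir}, $f(x)\geq\epz/\kappa$.
\end{proof}

\begin{notn}
Let $E(\epz)$ denote the complex product $A(\epz/\kappa)\,A(\epz/(4k^2\kappa))$.  This set contains $A(\epz)$, and it has
at most $4k^5\kappa^2/\epz^2$ elements.
\end{notn}

The next lemma says that a single element outside $E(\epz)$, however small its frequency, forces a
definite amount of the sum \eqref{eqn:total} to lie in a specified range.

\begin{lem}\label{lem:mass}
Suppose $a\notin E(\epz)$ and $f(a)>0$.  Let $B$ be the set of $x\in S$ such that $f(a)/(4k^2)\leq f(x)<\epz$.
Then $\sum_{x\in B}f(x)\geq 1/2$.
\end{lem}

\begin{proof}
Choose a triple $(b,h,g)\in S^3$ with probability $n_ga_{bh}^g/n^2$.  Then $g\in bh$, and by \eqref{eqn:sums}, any two of $b$, $h$, $g$ are
independent with distribution $\nu$.  We condition on the event $a\in gg^*$, which has probability $f(a)$.  After conditioning,
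each of $b$ and $h$ still has distribution $\nu$.  Since $a\in gg^*\subseteq b(hh^*)b^*$, we may choose $x\in hh^*$ with $a\in bxb^*$.
Note that $x\in b^*ab$.

First, suppose $f(x)\geq\epz$, and let $A=A(\epz/\kappa)$.  By Lemma \ref{lem:conjugate}, $a\in Abb^*$, so $bb^*$ meets $A^*a$.  The set $A^*a$
has at most $k^2\kappa/\epz$ elements.  Each $y\in A^*a$ satisfies $a\in Ay$, so $f(y)<\epz/(4k^2\kappa)$, because $a\notin E(\epz)$.
Since $b$ has distribution $\nu$, this case has conditional probability at most $1/4$.

Next, suppose $f(x)<f(a)/(4k^2)$.  Before conditioning, $b$ and $h$ are independent, and $|b^*ab|\leq k^2$.  So the probability that
$hh^*$ contains an element of $b^*ab$ of frequency less than $f(a)/(4k^2)$ is at most $f(a)/4$.  Thus, this case also has
conditional probability at most $1/4$.

It follows that $hh^*$ meets $B$ with conditional probability at least $1/2$.  Since $h$ has distribution $\nu$, that probability is at most
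$\sum_{x\in B}f(x)$.
\end{proof}

\begin{prop}\label{prop:gap}
Suppose given a function $\eta$ from the positive integers to $(0,1]$.  There is a number $L$, depending only on $k$, $D$, $\epz$ and $\eta$,
for which one can find a positive integer $\ell\leq L$ and a set $E\subseteq S$ such that
\[A(\epz)\subseteq E,\qquad |E|\leq\ell,\qquad f(a)\leq\eta(\ell)\ \text{ for all }a\notin E.\]
\end{prop}

\begin{proof}
Let $\epz_0=\epz$, and define recursively
\[\ell_i=\lceil 4k^5\kappa^2/\epz_i^2\rceil,\qquad \epz_{i+1}=\min\{\epz_i,\ \eta(\ell_i)/(4k^2)\}.\]
The pair $(\ell_i,E(\epz_i))$ has the first two properties.  If it fails to have the third, then by Lemma \ref{lem:mass}, the elements
with frequency in $[\epz_{i+1},\epz_i)$ have total frequency at least $1/2$.  These intervals are disjoint, so by \eqref{eqn:total},
this cannot happen for all of $i=0,1,\ldots,2k$.  We may therefore take $L=\ell_{2k}$.
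\end{proof}

\section{Rational multiplicities}\label{sec:rational}

In this section, we show that the elements of large frequency can be removed by passing to a quotient with a bounded kernel.
The idea is to round a multiple of $\phz$ to an element with integer coefficients.  Since the eigenvalues of $\phz$ are rational,
most eigenvalues of the rounded element are algebraic integers whose conjugates lie close together, and these must be rational.

\begin{lem}\label{lem:spread}
Suppose $\beta_1,\ldots,\beta_d$ are the conjugates of an irrational algebraic integer, and $t\in\Cx$.  Then the average of the
numbers $|\beta_i-t|$ is at least $1/2$.
\end{lem}

\begin{proof}
The product of the numbers $|\beta_i-\beta_j|$ with $i\neq j$ is a positive integer, so their average is at least $1$.
Now use $|\beta_i-\beta_j|\leq|\beta_i-t|+|\beta_j-t|$.
\end{proof}

\begin{prop}\label{prop:core}
Suppose $S$ has type $(k,D)$ and $0<\epz\leq1$.  Then $A(\epz)$ is contained in a normal closed subset $F$ such that $n_F$ is bounded in
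terms of $k$, $D$ and $\epz$.
\end{prop}

\begin{proof}
We will first define an element $\xi$ with integer coefficients, then show that $\xi$ is central, then show that its
eigenvalues are integers, and finally obtain $F$ from the powers of $\xi$.

Let $Q_0=\lceil Dk^2/\epz\rceil$, and for a positive integer $\ell$, let
\[Q_\ell=Q_0(4Dk\ell)^\ell,\qquad J_\ell=2Dk^2Q_\ell,\qquad \eta(\ell)=\frac{1}{17D^2k^2Q_\ell^2(2J_\ell)^{4J_\ell+2}}.\]
Choose $\ell$ and $E$ as in Proposition \ref{prop:gap}, and write $J=J_\ell$.  We apply Dirichlet's theorem on simultaneous
approximation to the numbers $Q_0\phz_a$ with $a\in E$.  This gives an integer $Q$ with $Q_0\leq Q\leq Q_\ell$ such that, for
each $a\in E$, the number $Q\phz_a$ is within $1/(4Dk\ell)$ of an integer.  For every $a\in S$, let $b_a$ be the integer nearest to $Q\phz_a$.
By Lemma \ref{lem:casimir}, we have $b_a=b_{a^*}\geq 0$, with $b_a=0$ for $a\notin E$ and $b_a\geq1$ for $a\in A(\epz)$.  Let
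\[\xi=D\sum_a b_a\sigma_a,\qquad\text{and write}\qquad DQ\phz=\xi+u+v,\]
where $u$ is supported on $E$ and $v$ is supported outside $E$.  The coefficients of $u$ have absolute value at most $1/(4k\ell)$, so
left multiplication by $u$ has operator norm at most $1/4$.  The coefficients of $v$ lie between $0$ and $DQ\eta(\ell)\leq 1/(4k)$, and
by \eqref{eqn:total},
\begin{equation}\label{eqn:v}
\|v\|^2\leq D^2Q^2k^2\eta(\ell).
\end{equation}
Also by \eqref{eqn:total}, left multiplication by $\xi$ has operator norm at most $DQk^2+1\leq J$.

Multiplication by $\xi$, on either side, has an integer matrix in the basis $\{\sigma_s\}$.  For $s\in S$, since $\phz$ is central, we have
\[\xi\sigma_s-\sigma_s\xi=\sigma_s(u+v)-(u+v)\sigma_s.\]
The left side has integer coefficients.  By \eqref{eqn:sums}, the coefficients on the right have absolute value at most
$2k\cdot\frac1{4k}<1$.  Thus, $\xi$ is central, and we may write $\xi=\sum_\chi\beta_\chi e_\chi$, where each $\beta_\chi$ is an
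algebraic integer with $|\beta_\chi|\leq J$.

For $x\in\A(S)$, let $\hat x(\chi)=\chi(x)/\chi(1)$, and let $w_\chi=m_\chi\chi(1)/n$.  The elements $e_\chi$ are orthogonal,
with $\|e_\chi\|^2=w_\chi$, so Bessel's inequality gives
\begin{equation}\label{eqn:bessel}
\sum_\chi w_\chi|\hat x(\chi)|^2\leq\|x\|^2,
\end{equation}
with equality when $x$ is central.  Since the structure constants are rational, each automorphism $\gamma$ of $\Cx$ permutes the
irreducible characters, by $\chi^\gamma(\sigma_s)=\gamma(\chi(\sigma_s))$.  Applying $\gamma$ to the equation which defines the
multiplicities, we get $m_{\chi^\gamma}=\gamma(m_\chi)=m_\chi$.  Therefore, $w_\chi$ and $\hat\phz(\chi)=\chi(1)/m_\chi$ are constant on each orbit of
characters, while $\beta_\chi$ runs through its conjugates, taking each equally often.

Consider an orbit on which $\beta_\chi$ is irrational.  By Lemma \ref{lem:spread}, with $t=DQ\hat\phz(\chi)$, the average of
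$|\hat u(\chi)+\hat v(\chi)|$ over the orbit is at least $1/2$.  Since $|\hat u(\chi)|\leq1/4$, the average of $|\hat v(\chi)|$ is at least $1/4$, so
the average of $|\hat v(\chi)|^2$ is at least $1/16$.  Summing over such orbits and using \eqref{eqn:bessel}, we find
\[\sum_{\chi:\,\beta_\chi\notin\mathbb Z}w_\chi\leq16\|v\|^2.\]
Now let $P(t)=\prod_{j=-J}^J(t-j)$.  Then $P(\beta_\chi)=0$ when $\beta_\chi\in\mathbb Z$, and $|P(\beta_\chi)|\leq(2J)^{2J+1}$ in
any case.  By \eqref{eqn:v} and the definition of $\eta$,
\[\|P(\xi)\|^2=\sum_\chi w_\chi|P(\beta_\chi)|^2\leq16(2J)^{4J+2}\|v\|^2<1.\]
But $P(\xi)$ has integer coefficients, and all valencies are at least $1$.  Thus, $P(\xi)=0$.

Finally, let $Y=\{a:b_a>0\}$, so that $1\in A(\epz)\subseteq Y=Y^*\subseteq E$.  Since all coefficients are nonnegative, the support of
$\xi^j$ is $Y^j$, and these sets increase with $j$.  The equation $P(\xi)=0$ expresses $\xi^{2J+1}$ in terms of lower powers, so
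$Y^{2J+1}=Y^{2J}$.  Thus, $F=Y^{2J}$ is closed.  Comparing supports in $\xi^{2J}\sigma_s=\sigma_s\xi^{2J}$ shows that $F$ is
normal.  Moreover, $n_F\leq(k\ell)^{2J}$, and $\ell$ is bounded in terms of $k$, $D$ and $\epz$.
\end{proof}

New elements of large frequency may appear in the quotient, so we have to repeat the construction.

\begin{cor}\label{cor:core}
Suppose $S$ has type $(k,D)$ and $0<\epz\leq1$.  Then there is a normal closed subset $F$, with $n_F$ bounded in terms of
$k$, $D$ and $\epz$, such that every nonidentity element of $S\dm F$ has frequency less than $\epz$.
\end{cor}

\begin{proof}
If $A(\epz)=\{1\}$, take $F=\{1\}$.  Otherwise, choose $a\neq1$ in $A(\epz)$, and let $F_1$ be given by Proposition \ref{prop:core}.
By \eqref{eqn:quotient}, the map $g\mapsto g^{F_1}$ carries $\nu$ to the corresponding measure on $S\dm F_1$, and it carries $gg^*$ onto
$g^{F_1}(g^{F_1})^*$.  It identifies $a$ with $1$, so by \eqref{eqn:total},
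\[\Psi(S\dm F_1)\leq\Psi(S)-f(a)\leq\Psi(S)-\epz.\]
By Lemma \ref{lem:type}, $S\dm F_1$ has type $(k,D_1)$, with the same $k$ and with $D_1$ bounded.  We may therefore repeat the argument with
$S\dm F_1$ in place of $S$.  Since $1\leq\Psi\leq k$, the process stops after at most $k/\epz$ steps.  The preimage in $S$ of the identity of
the last quotient is a normal closed subset $F$, the last quotient is $S\dm F$, and $n_F$ is the product of the orders of the
successive kernels.
\end{proof}

\section{Constructing the points}\label{sec:points}

In this section, we forget the structure constants and work with a finite hypergroup $H$ satisfying the following condition.
We show that $H$ is the hypergroup of a unique scheme, and that this scheme comes from a group; see Theorem \ref{thm:hypergroup}.

\begin{cond}\label{cond:sparse}
There is an integer $k\geq2$ such that $|pq|\leq k$ for all $p,q\in H$, and such that each $a\neq1$ lies in $gg^*$ for at most
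$\delta|H|$ elements $g$, where $\delta=(12k)^{-13}$.
\end{cond}

In a scheme with these properties, a few given points can be told apart by their relations to one further point in general position.
So we first use elements of $H$ as names for points, obtaining small pieces of the desired scheme.  We then show
that these pieces agree with each other, and glue them together.

\begin{lem}\label{lem:cancel}
If $ay$ meets $a'y$, and $yy^*\cap a^*a'\subseteq\{1\}$, then $a=a'$.
\end{lem}

\begin{proof}
We have $y\in a^*a'y$, so $y\in by$ for some $b\in a^*a'$.  Then $b\in yy^*$, so $b=1$, whence $a=a'$.
\end{proof}

\begin{defn}\label{def:network}
A {\it network} is a nonempty set $Y$ with a function $\rho:Y\times Y\to H$ such that $\rho(x,y)=1$ if and only if $x=y$, and
\[\rho(y,x)=\rho(x,y)^*,\qquad \rho(x,z)\in\rho(x,y)\rho(y,z).\]
An {\it embedding} of networks is a map preserving $\rho$; it is necessarily injective.  Given $V\subseteq H$ with $1\in V$, we say $Y$ is
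{\it $V$-full} at a point $o$ if, whenever $p\in V$, $q\in H$ and $\rho(o,y)\in V\cap pq$, there is a point $x$ with $\rho(o,x)=p$ and
$\rho(x,y)=q$.  A {\it realization} is a network which is $H$-full at every point.
\end{defn}

Taking $y=o$, we see that if $Y$ is $V$-full at $o$, then every $p\in V$ has the form $\rho(o,x)$.  Any scheme whose hypergroup is $H$ gives
a realization, with $\rho(x,y)$ the relation containing $(x,y)$.

\begin{defn}
A subset $U\subseteq H$ is {\it small} if $1\in U=U^*$ and $|U|\leq12k$.  An element $g\in H$ is {\it $U$-free} if
$yy^*\cap U^6=\{1\}$ for all $y\in Ug$.
\end{defn}

Since $k\geq 2$, any set with at most $2k+7$ elements is contained in a small set.

\begin{lem}\label{lem:chart}
Suppose $U$ is small.  Then a $U$-free element $g$ exists, and the following hold for any such $g$.
\begin{enumerate}
\item For $x,y\in Ug$, there is a unique $\rho(x,y)\in U^2$ with $x\in\rho(x,y)y$.  This makes $Ug$ a network, in which $\rho(g,x)\in U$ for all $x$.
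\item Suppose $x,y\in Ug$ and $p,q\in U^2$, with $\rho(x,y)\in pq$ and $\rho(g,x)p\subseteq U$.  Then there is a point $x'\in Ug$ with
$\rho(x,x')=p$ and $\rho(x',y)=q$.
\item The network $Ug$ is $U$-full at $g$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ is not $U$-free, then $g\in Uy$ for some $y$ such that $yy^*$ contains a nonidentity element of $U^6$.  The number of such $g$ is at most
$k|U|\cdot|U^6|\cdot\delta|H|\leq k^6(12k)^7\delta|H|<|H|$.

Now suppose $g$ is $U$-free.  For $x,y\in Ug$, we have $g\in Uy$, so $x\in ay$ for some $a\in U^2$.  By Lemma \ref{lem:cancel}, $a$ is the only element
of $U^4$ with this property.  If also $y\in bz$ with $b\in U^2$ and $z\in Ug$, then $x\in cz$ for some $c\in ab\subseteq U^4$, so
$\rho(x,z)=c\in\rho(x,y)\rho(y,z)$.  The rest of the first claim follows from uniqueness.

For the second claim, $x\in p(qy)$, so $x\in px'$ for some $x'\in qy$.  Then $g\in\rho(g,x)px'\subseteq Ux'$, so $x'\in Ug$, and $x'$ is the
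required point.  The third claim is the case $x=g$, since then $q\in p^*\rho(g,y)\subseteq U^2$.
\end{proof}

\begin{defn}
A {\it chart} with {\it range} $U$ is a pair $(Ug,g)$ as in Lemma \ref{lem:chart}.  A {\it host} is a pair $(Y,o)$ which is either a chart, or a
realization together with one of its points.  In the latter case, its range is $H$.
\end{defn}

Thus, a host with range $V$ is $V$-full at $o$.  We do not yet know that realizations exist, but including them here will give
uniqueness along with existence.

\begin{lem}\label{lem:embed}
Suppose $(Y,o)$ is a host, and $N\subseteq Y$ is a set of at most six points, containing $o$.  Then there is an element $h\in H$ with the following
property.  Let $(Y',o')$ be any host whose range contains $h$ and $\rho(o,x)$ for all $x\in N$.  If $x_1\in N$ and $x_1'\in Y'$ satisfy
$\rho(o,x_1)=\rho(o',x_1')$, then there is an embedding $N\to Y'$ taking $o$ to $o'$ and $x_1$ to $x_1'$.
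\end{lem}

\begin{proof}
Let $W$ be the small set consisting of all $\rho(o,x)$ and $\rho(x,o)$ with $x\in N$.  We first find elements $h_x\in H$, for $x\in N$, such that
\[h_x\in\rho(x,y)h_y\qquad\text{and}\qquad h_xh_x^*\cap W^4=\{1\}\qquad\text{for all }x,y\in N.\]
If $(Y,o)$ is a chart, we take $h_x=x$.  If $Y$ is a realization, we choose a point $z$ such that $\rho(o,z)$ is $W$-free, and take $h_x=\rho(x,z)$.
Let $h=h_o$.

Since $\rho(o',x_1')\in h_oh_{x_1}^*$, fullness gives $z'\in Y'$ with $\rho(o',z')=h_o$ and $\rho(x_1',z')=h_{x_1}$.  For each remaining $x\in N$, we have
$\rho(o',z')\in\rho(o,x)h_x$, so fullness gives $x'\in Y'$ with $\rho(o',x')=\rho(o,x)$ and $\rho(x',z')=h_x$.  Now for $x,y\in N$, both $\rho(x,y)$ and
$\rho(x',y')$ lie in $W^2$, and $h_x$ lies in both $\rho(x,y)h_y$ and $\rho(x',y')h_y$.  By Lemma \ref{lem:cancel}, $\rho(x,y)=\rho(x',y')$.
\end{proof}

We next describe points in a way which does not depend on the host.

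\begin{defn}
We say $u\in H$ is {\it rigid over} $g\in H$ if $yy^*\cap u^*u=\{1\}$ for all $y\in u^*g$.  We say $g$ is {\it regular} if more than half of the
elements of $H$ are rigid over $g$.
\end{defn}

\begin{lem}\label{lem:rigid}
Suppose $u\in H$.
\begin{enumerate}
\item In any network, if $u$ is rigid over $\rho(o,z)$, then a point $x$ with $\rho(o,x)=u$ is determined by $\rho(x,z)$.
\item The element $u$ is rigid over some regular element.
\item If $g_0$ is regular, then there is a $g$ such that $g$ is rigid over $g_0$ and $u$ is rigid over $g$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x$ and $x'$ are two such points with $\rho(x,z)=\rho(x',z)=y$, then $y\in u^*\rho(o,z)$ and $\rho(x,x')\in yy^*\cap u^*u$, so $x=x'$.

If $u$ is not rigid over $g$, then $g\in uy$ for some $y$ such that $yy^*$ contains a nonidentity element of $u^*u$.  This holds for at most
$k^2\delta|H|$ elements $g$.  Counting pairs $(u,g)$, we see that at most $2k^2\delta|H|$ elements fail to be regular.
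Since $3k^2\delta<1/2$, the last two claims follow.
\end{proof}

\begin{defn}
Fix a regular element $g_0$.  An {\it address} is a quadruple $\alpha=(g,h,u,y)$ such that $g$ is rigid over $g_0$, $h\in g^*g_0$, $u$ is rigid over $g$,
and $y\in u^*g$.  A {\it marked host} is a host $(Y,o)$ together with a point $z_0$ such that $\rho(o,z_0)=g_0$.  It {\it admits} $\alpha$ if its range
contains $g$ and $u$.  In that case, by fullness and Lemma \ref{lem:rigid}, there are unique points $z_\alpha$ and $x_\alpha$ such that
\[\rho(o,z_\alpha)=g,\quad\rho(z_\alpha,z_0)=h,\quad\rho(o,x_\alpha)=u,\quad\rho(x_\alpha,z_\alpha)=y.\]
We call $x_\alpha$ the {\it location} of $\alpha$.
\end{defn}

\begin{rem}\label{rem:located}
Suppose $x$ is a point of a marked host, $u=\rho(o,x)$, and the range contains an element $g$ as in the third part of Lemma \ref{lem:rigid}.  Choose
$z$ with $\rho(o,z)=g$.  Then $x$ is the location of the address $(g,\rho(z,z_0),u,\rho(x,z))$.  In particular, every point of a marked realization is a location.
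\end{rem}

\begin{lem}\label{lem:independent}
For addresses $\alpha$ and $\beta$, the element $\rho(x_\alpha,x_\beta)$ is the same in all marked hosts which admit $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
Given two such hosts, apply Lemma \ref{lem:embed} to the set $\{o,z_0,z_\alpha,x_\alpha,z_\beta,x_\beta\}$ in each, obtaining elements
$h_1,h_2\in H$.  Choose a chart whose range contains $g_0$, $h_1$, $h_2$, and the first and third entries of $\alpha$ and $\beta$, and mark it.
Both sets embed in this chart by maps which respect $o$ and $z_0$.  Since the other four points are determined by their defining equations,
both embeddings take $x_\alpha$ and $x_\beta$ to the locations of $\alpha$ and $\beta$ in the chart.
\end{proof}

We denote this common value by $\rho(\alpha,\beta)$.  Any three addresses are admitted by a single marked chart.  It follows that
$\rho(\alpha,\beta)=1$ defines an equivalence relation on addresses, and that $\rho$ makes the finite set $X$ of equivalence classes into a network.

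\begin{lem}\label{lem:exists}
The network $X$ is a realization.
\end{lem}

\begin{proof}
Suppose $\rho(\alpha,\beta)\in pq$, and let $u$ be the third entry of $\alpha$.  For each $w\in up$, choose $g_w$ rigid over $g_0$ such that $w$ is rigid over
$g_w$.  Consider $g_0$, $p$, $q$, the first and third entries of $\alpha$ and $\beta$, the elements $w\in up$, and the elements $g_w$.  There are at most
$2k+7$ of these, so they lie in the range of a marked chart.  By the second part of Lemma \ref{lem:chart}, this chart has a point $x'$ with
$\rho(x_\alpha,x')=p$ and $\rho(x',x_\beta)=q$.  Since $\rho(o,x')\in up$, Remark \ref{rem:located} shows that $x'$ is the location of an address $\gamma$.
Then $\rho(\alpha,\gamma)=p$ and $\rho(\gamma,\beta)=q$.
\end{proof}

These lemmas combine to give the following theorem.

\begin{thm}\label{thm:hypergroup}
Suppose $H$ is a finite hypergroup satisfying Condition \ref{cond:sparse}.  Then $H$ is the hypergroup of a scheme $G\dm K$, where $G$ is a finite group
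and $|K|\leq k$.  Any two realizations of $H$ are isomorphic.
\end{thm}

\begin{proof}
A realization exists by Lemma \ref{lem:exists}.  Suppose $g_0$ is any regular element, and $(Y,o,z_0)$ and $(Y',o',z_0')$ are realizations marked with respect to $g_0$.
By Lemma \ref{lem:independent} and Remark \ref{rem:located}, sending the location of each address in $Y$ to its location in $Y'$ is a well-defined
isomorphism $Y\to Y'$.  It takes $o$ to $o'$, since these are the locations of addresses with third entry $1$.  It takes $z_0$ to $z_0'$, since
these are the locations of addresses of the form $(g,h,g_0,h^*)$.  In particular, all realizations are isomorphic to $X$.

Let $G$ be the automorphism group of $X$, and suppose $\rho(o,x)=\rho(o',x')=u$.  Choose a regular $g_0$ over which $u$ is rigid, and a point $z_0$ with
$\rho(o,z_0)=g_0$.  By fullness, there is a point $z_0'$ with $\rho(o',z_0')=g_0$ and $\rho(x',z_0')=\rho(x,z_0)$.  As we have just seen, some element of $G$ takes
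$(o,z_0)$ to $(o',z_0')$, and by Lemma \ref{lem:rigid}, it takes $x$ to $x'$.  Thus, $G$ is transitive on $X$, and the fibers of $\rho$ are the orbits of $G$ on
$X\times X$.  They form the scheme $G\dm K$, where $K$ is the stabilizer of $o$.  Its hypergroup is $H$, because $X$ is a realization.

By Lemma \ref{lem:rigid}, the number of points $x$ with $\rho(o,x)=u$ is at most $|u^*g_0|\leq k$.  Since $u$ was arbitrary, all valencies are at most $k$.
An element of $K$ which fixes $z_0$ fixes every location, and so is trivial.  Thus, $|K|$ is the valency of $g_0$, which is at most $k$.
\end{proof}

\section{Recovering the structure constants}\label{sec:constants}

In this section, $S$ is a table algebra whose hypergroup satisfies Condition \ref{cond:sparse}.  Let $X$ and $G$ be as in the proof of Theorem
\ref{thm:hypergroup}, and let $\bar a_{pq}^r$ and $\bar n_s$ denote the structure constants and valencies of the scheme on $X$.  We know
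that $a_{pq}^r$ and $\bar a_{pq}^r$ vanish for the same triples, and we now show that they are equal.

\begin{notn}
For $x\in X$ and $p\in S$, let $xp=\{y\in X:\rho(x,y)=p\}$.  For $x,y,z\in X$, let
\[\theta_z(x,y)=a_{\rho(x,y)\rho(y,z)}^{\rho(x,z)},\]
which is positive.  Given $N\subseteq X$, let $R=\rho(N\times N)$.  We say $z$ is {\it distant} from $N$ if
$\rho(x,z)\rho(x,z)^*\cap R^3=\{1\}$ for all $x\in N$.
\end{notn}

If $z$ is distant from $N$, then by Lemma \ref{lem:cancel}, the map $x\mapsto\rho(x,z)$ is injective on $N$.  The number of points which are not distant from $N$ is at most
$|N|\cdot|R^3|\cdot\delta|S|\cdot k\leq k^3|N|^7\delta|X|$.  Thus, distant points exist whenever $|N|\leq16k$.

\begin{lem}\label{lem:assoc}
Suppose $z$ is distant from a set $N$ which contains $x$, $x'$ and $xp$, and suppose $s=\rho(x,x')\in pq$.  Then
\[a_{pq}^s\,\theta_z(x,x')=\sum_{y\in xp\cap x'q^*}\theta_z(x,y)\,\theta_z(y,x').\]
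\end{lem}

\begin{proof}
Note that $p,q,s\in R$.  Let $h=\rho(x,z)$ and $h'=\rho(x',z)$.  Computing the coefficient of $\sigma_h$ in $\sigma_p\sigma_q\sigma_{h'}$ in two ways gives
\[\sum_t a_{pq}^ta_{th'}^h=\sum_w a_{pw}^ha_{qh'}^w.\]
By Lemma \ref{lem:cancel}, only $t=s$ contributes on the left.  The elements $w$ with $h\in pw$ are exactly the elements $\rho(y,z)$ with $y\in xp$, and
these are distinct.  By Lemma \ref{lem:cancel} again, $\rho(y,z)\in qh'$ if and only if $\rho(y,x')=q$.
\end{proof}

\begin{prop}\label{prop:constants}
We have $a_{pq}^s=\bar a_{pq}^s$ for all $p,q,s\in S$.
\end{prop}

\begin{proof}
For $N\subseteq X$, let $N^+$ be the union of the sets $x\rho(x,y)$ with $x,y\in N$.  Then $N\subseteq N^+$ and $|N^+|\leq k|N|^2$.  Given
$x_0,x_1,x_2\in X$, let $N=\{x_0,x_1,x_2\}$, choose $z$ distant from $N^+$, and let
\[\omega(x_0,x_1,x_2)=\frac{\theta_z(x_0,x_1)\,\theta_z(x_1,x_2)}{\theta_z(x_0,x_2)}.\]
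We claim that this does not depend on $z$.  Given two choices $z_1$ and $z_2$, let $z'$ be distant from $N^+\cup\{z_1,z_2\}$.  For $x,y\in N$, apply Lemma \ref{lem:assoc}
to the distant point $z'$ and the pair $(x,z_i)$, with $p=\rho(x,y)$ and $q=\rho(y,z_i)$.  Since $z_i$ is distant from $N^+$, the sum has only the term $y$, so
\[\theta_{z_i}(x,y)=\theta_{z'}(x,y)\,\theta_{z'}(y,z_i)/\theta_{z'}(x,z_i).\]
Substituting, we see that $z_1$ and $z_2$ both give the same value of $\omega$ as $z'$, proving the claim.

It follows that $\omega$ is invariant under $G$.  Using a single point distant from $\{x_0,x_1,x_2,x_3\}^+$, we also find
\[\omega(x_0,x_1,x_2)\,\omega(x_0,x_2,x_3)=\omega(x_0,x_1,x_3)\,\omega(x_1,x_2,x_3).\]
Let $\lambda_{\rho(x,y)}$ be the geometric mean of $\omega(x,y,x_3)$ over all $x_3\in X$; by invariance, this depends only on $\rho(x,y)$.  Taking geometric means in the
last equation gives
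\[\omega(x_0,x_1,x_2)=\lambda_{\rho(x_0,x_1)}\lambda_{\rho(x_1,x_2)}/\lambda_{\rho(x_0,x_2)}.\]
Now suppose $s=\rho(x,x')\in pq$.  Choose $z$ distant from $N=\{x,x'\}\cup xp$, and also from $\{x,y,x'\}^+$ for each $y\in xp$.  This is possible, since
these are at most $k+1$ sets, each with at most $9k$ points, and $(k+1)k^3(9k)^7\delta<1$.  Then Lemma \ref{lem:assoc} gives
\[a_{pq}^s=\bar a_{pq}^s\,\lambda_p\lambda_q/\lambda_s,\]
and this also holds when $s\notin pq$.  Taking $p=q=s=1$ shows that $\lambda_1=1$.

Thus, the elements $\bar\sigma_s=\sigma_s/\lambda_s$ multiply like the adjacency matrices of the scheme on $X$.  In particular,
$\bar\sigma_s\sum_t\bar\sigma_t=\bar n_s\sum_t\bar\sigma_t$.  Applying the homomorphism $\sigma_t\mapsto n_t$, we get $n_s=\lambda_s\bar n_s$.  On the other hand,
$n_s=a_{ss^*}^1=\lambda_s\lambda_{s^*}\bar n_s$.  Therefore, $\lambda_{s^*}=1$ for all $s$.
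\end{proof}

\section{Realization theorem}\label{sec:main}

We now combine the results of Sections \ref{sec:rational}, \ref{sec:points} and \ref{sec:constants}, and then consider
some consequences and examples.

\begin{thm}\label{thm:main}
For each integer $k\geq2$, there is a number $M(k)$ with the following property.  Suppose $S$ is a feasible table algebra whose valencies are at most $k$.
Then $S$ has a normal closed subset $F$ such that
\begin{enumerate}
\item $n_F\leq M(k)$;
\item $S\dm F$ is realized by a scheme $G\dm K$, where $G$ is a finite group and $|K|\leq k$;
\item every scheme which realizes $S\dm F$ is isomorphic to $G\dm K$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:type}, $S$ has type $(k,1)$.  Let $F$ be given by Corollary \ref{cor:core} with $\epz=(12k)^{-14}$, and let $T=S\dm F$.  By Lemma \ref{lem:type},
the valencies of $T$ and the sizes of products in $T$ are at most $k$.  For $a\neq1$ in $T$, the number of $g\in T$ with $a\in gg^*$ is at most
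\[n_Tf(a)\leq k|T|\epz\leq(12k)^{-13}|T|.\]
Thus, $T$ satisfies Condition \ref{cond:sparse}, and the result follows from Theorem \ref{thm:hypergroup} and Proposition \ref{prop:constants}.
\end{proof}

\begin{cor}\label{cor:simple}
Suppose $S$ is a simple table algebra with integer structure constants, valencies at most $k$, and order greater than $M(k)$.  Then the following are equivalent.
\begin{enumerate}
\item The multiplicities of $S$ are rational.
\item $S$ is realized by an association scheme.
\item $S$ is realized by a scheme $G\dm K$, and by no other scheme up to isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
If the multiplicities are rational, then the subset $F$ of Theorem \ref{thm:main} is proper, so $F=\{1\}$, and the third statement holds.
The third clearly implies the second, and the second implies the first.
\end{proof}

For primitive table algebras, it is enough to bound the average valency $n/|S|$.

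\begin{cor}\label{cor:primitive}
For each $k$, all but finitely many primitive feasible table algebras with $n\leq k|S|$ are realized by a unique scheme.  This scheme is the
scheme of a primitive permutation group, whose point stabilizer has order bounded in terms of $k$.
\end{cor}

\begin{proof}
We may assume $k$ is an integer and $|S|\geq2$.  Let $B=\{s:n_s\leq2k\}$.  Then $|B|>|S|/2$, so $B\neq\{1\}$ and $n_B>n/(2k)$.  Since $1\in B=B^*$ and $S$ is primitive,
there is a least $d$ with $B^d=S$.  Let $g_0=1$, and choose $g_i\in B^{3i}\setminus B^{3i-1}$ for $1\leq i\leq d/3$.  The sets $Bg_i$ are pairwise disjoint.
By \eqref{eqn:sums}, the coefficients of $\sigma_B\sigma_g$ are at most $n_g$, so $n_Bn_g\leq n_gn_{Bg}$ for any $g$.  Thus, each $n_{Bg_i}$ exceeds $n/(2k)$,
whence $d<6k$.  Since the structure constants are integers, $n_r\leq n_pn_q$ whenever $r\in pq$.  Therefore, all valencies are at most $k'=(2k)^{6k}$.

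There are only finitely many table algebras with integer structure constants and order at most $M(k')$, and Corollary \ref{cor:simple} applies to
all the others.  The group is primitive because closed subsets of $G\dm K$ correspond to subgroups between $K$ and $G$.
\end{proof}

\begin{cor}\label{cor:commutative}
For each $k$, all but finitely many commutative primitive feasible table algebras with $n\leq k|S|$ are realized by a scheme $(V\rtimes K)\dm K$,
where $V$ is a vector space over a field of prime order and $K$ is an irreducible subgroup of $GL(V)$, of order bounded in terms of $k$.
\end{cor}

\begin{proof}
Let $G$ be the primitive group given by Corollary \ref{cor:primitive}, with $|K|\leq k'$.  Since $S$ is commutative, the permutation character of $G$ has $|S|$ distinct
irreducible constituents.  So $G$ has at least $|S|\geq|G|/(kk')$ conjugacy classes.  A theorem of P. M. Neumann \cite{Neu} states that a finite
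group $G$ with at least $c|G|$ conjugacy classes has normal subgroups $N\leq V$ such that $V/N$ is abelian, and $|N|$ and $|G:V|$ are bounded in terms of $c$.
Nontrivial normal subgroups of a primitive group are transitive.  Thus, for large $n$, we have $N=1$, and $V$ is a transitive abelian normal subgroup.
Such a subgroup is regular and minimal normal, which gives the claim.
\end{proof}

\begin{example}\label{ex:irrational}
The hypothesis on multiplicities is needed already for $k=3$.  We use the table algebras $T_m(3)$ of \cite{Tri}.  Consider the algebra
$\Cx[t]/((1+2t)t^{m+1}-t-2)$, with basis consisting of the identity and the elements $x_i=(1+2t)t^i$ for $0\leq i\leq m$.  Then
\[x_ix_j=\begin{cases}x_{i+j}+2x_{i+j+1}&i+j<m\\ 3+x_0+x_m&i+j=m\\ 2x_{i+j-m-1}+x_{i+j-m}&i+j>m.\end{cases}\]
This is a table algebra, with $x_i^*=x_{m-i}$ and all nontrivial valencies equal to $3$.  It is primitive, since $x_0$ occurs in each $x_ix_i^*$ and $x_0$ generates
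the whole basis.  Suppose its multiplicities are rational.  By Lemma \ref{lem:casimir}, the eigenvalues of $x_0+x_m$ are then integers between $-6$ and $6$.
So every basis element occurs in $(x_0+x_m)^j$ for some $j\leq12$, which bounds $m$.  Thus, for all large $m$, this table algebra is not realized by any scheme.
\end{example}

\begin{example}\label{ex:kernel}
The kernel $F$ is also needed.  The parameters $(28,9,0,4)$ of a strongly regular graph define a feasible table algebra, with multiplicities $1$, $21$ and $6$, but
they violate the Krein conditions \cite{BCN}, so no such graph exists.  The tensor product of this table algebra with any finite group algebra is feasible and has valencies at
most $18$.  It is not realized by a scheme, since a closed subset of a scheme is realized by a subscheme.
\end{example}

\begin{rem}\label{rem:bound}
The number $M(k)$ can be computed from our proof, but it is enormous.  The bound in Condition \ref{cond:sparse}, on the other hand, is polynomial, and sometimes it applies
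directly.  For instance, suppose $S$ has integer structure constants and valencies at most $k$, and suppose $m_\chi/\chi(1)$ has the same value $\mu$ for all $\chi$ other than the valency
map.  By Lemma \ref{lem:casimir}, $n\phz_a=1-1/\mu<1$ for $a\neq1$, so $a$ lies in $gg^*$ for fewer than $k$ elements $g$.  Thus, $S$ is realized by a scheme $G\dm K$ as soon as
$|S|\geq k(12k)^{13}$.  This supplies an existence statement to go with the theorem of Muzychuk and Ponomarenko \cite{MP} on pseudocyclic schemes of large rank.
\end{rem}

Both halves of our argument have antecedents.  The use of a relation in general position to rigidify a configuration
appears in the splitting sets of \cite{MP} and in the Desargues condition of \cite{HKP}, and our frequencies are close to the
indistinguishing numbers used in \cite{MP,CP,Pon}.  In those papers the points are given.  The construction of a group from a multivalued product by
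means of generic elements is due, in model theory, to Ben-Yaacov, Toma\v{s}i\'c and Wagner \cite{BTW}, who first divide by a ``core''; Theorem \ref{thm:hypergroup} may be regarded as a finite,
quantitative counterpart of their construction.  Likewise, the equality of multiplicities of conjugate characters is a familiar tool, which underlies the theorem of Hanaki and Uno \cite{HU}
and the proof of the Bannai--Ito conjecture \cite{BDKM}.  There it serves to exclude parameter sets.  Here, through Proposition \ref{prop:core}, it shows that the core is bounded,
whereas in Example \ref{ex:irrational} the elements of large frequency generate the whole table algebra.  It is this step which turns the integrality conditions into a criterion for existence.

\end{document}
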